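\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lem}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cD}{\mathcal D}
\newcommand{\dC}{\mathbb C}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ra}{\mathrm a}
\newcommand{\rH}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfM}{\mathsf M}
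\newcommand{\sfp}{\mathsf p}
\newcommand{\ox}{\overline x}
\newcommand{\Lotimes}{\otimes^{\mathrm L}}
\newcommand{\Sch}{\mathrm{Sch}^{\mathrm{qc.sep}}}
\newcommand{\pD}[2][\sfp]{{}^{#1}\cD^{#2}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Perverse t-structures by a dimension count]
{Perverse t-structures on higher Artin stacks by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Zheng on perverse t-structures for higher Artin stacks, for general perversity and for both torsion and adic coefficients. It rests on one dimension count for cohomology with compact support. No t-structures are glued, and Gabber's theorem for schemes is reproved rather than assumed. One clause of the original statement, the costalk criterion for arbitrary adic complexes, is false. We give counterexamples and prove corrected versions.
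\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{LZ2}, Liu and Zheng define an adic version of the \'etale derived $\infty$-category of a higher Artin stack, and construct perverse t-structures for general perversity on the torsion and the adic categories. Their theorem extends the work of Gabber \cite{Gab} on schemes and that of Laszlo and Olsson \cite{LO} on the middle perversity. In this article we give a simpler proof.

We take as given the operations with torsion coefficients from \cite{LZ1}, which are needed to state the theorem. We use no result of \cite{LZ2} or \cite{Gab}. In particular, we reprove the identification of adic complexes with a limit of $\infty$-categories, together with adic base change. The hyperdescent results of \cite[\S4]{LZ2} are a separate matter and are not treated here.

\subsection{The main theorem}

Fix a nonempty set $\Box$ of primes. By a \emph{stack} we mean a higher Artin stack over $\dZ[\Box^{-1}]$. A \emph{chart} of a stack $X$ is a smooth morphism $u\colon U\to X$ with $U$ in $\Sch$, the category of disjoint unions of quasi-compact separated schemes. An \emph{atlas} is a surjective chart. For a geometric point $\ox$ of $U$ over $x$, we write $i_{\ox}^*$ for the stalk and $i_{\ox}^!$ for the costalk, that is, the cohomology of the strict localization $U_{(\ox)}$ with support in its closed point.

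The following is \cite[Theorem 0.2.1]{LZ2}, stated for higher stacks, without the clause discussed in \S\ref{0ss:costalk}. The terminology is recalled in \S\ref{1ss:input} and \S\ref{2ss:evaluation}.

\begin{theorem}[Liu--Zheng]\label{0th:main}
Let $\sfp$ be a perversity smooth evaluation on a stack $X$, and let $\lambda$ be a $\Box$-torsion ringed diagram.
\begin{enumerate}
\item There is a unique t-structure $(\pD{\le0}(X,\lambda),\pD{\ge0}(X,\lambda))$ on $\cD(X,\lambda)$ whose two halves are, for every atlas $u\colon U\to X$, the inverse images under $u^*$ of the two halves of Gabber's t-structure for $\sfp_u$.
\item For every smooth morphism $f\colon Y\to X$, the functor $f^*$ is t-exact for $\sfp$ and $f^*\sfp$.
\item The category $\cD(X,\lambda)_\ra$ of adic complexes has a t-structure with
\[
\pD{\le0}(X,\lambda)_\ra=\pD{\le0}(X,\lambda)\cap\cD(X,\lambda)_\ra.
\]
Smooth pullbacks are t-exact for it, and both of its halves are detected on any atlas.
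\item A complex $\sfK$, adic or not, lies in $\pD{\le n}$ if and only if $i_{\ox}^*u^*\sfK\in\cD^{\le\sfp_u(x)+n}$ for all charts $u$ and all $\ox$. A complex $\sfK$ lies in $\pD{\ge n}(X,\lambda)$ if and only if it is locally bounded below and $i_{\ox}^!u^*\sfK\in\cD^{\ge\sfp_u(x)+n}(\ox,\lambda)$ for all $u$ and $\ox$.
\end{enumerate}
\end{theorem}

The proof in \cite{LZ2}, the only one we know in this generality, has four steps. It extends Gabber's theorem to ringed diagrams, computes the costalks of a smooth pullback, glues the t-structures along \v Cech nerves, and finally treats the adic case by a further argument. The constructions for stacks in \cite{LO} and \cite{BKV} also start from a t-structure on schemes.

We work on the stack from the outset, and only with $\pD{\le0}$. This subcategory is defined by stalks, so it determines a t-structure for formal reasons. The issue is whether the other half is local. This follows once we know that the left adjoint $f_\sharp$ of a smooth pullback preserves $\pD{\le0}$. A stalk of $f_\sharp$ is the compactly supported cohomology of a fiber, and the inequality in the definition of a smooth evaluation is precisely what the vanishing of $\rH^i_c$ above twice the dimension requires. This one estimate (Proposition \ref{2pr:key}) gives the torsion and the adic t-structures together, without any mention of costalks. The costalk description is then read off from the t-structure, and Gabber's theorem comes with it.

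The ingredients have precedents. For the middle perversity on varieties, the estimate is the classical one of \cite[4.2.4]{BBD}. Obtaining a t-structure from its connective half by \cite[1.4.4.11]{HA} is standard; see \cite[\S1]{HS}, or \cite[1.2.3.13]{Rui} for a description of Gabber's t-structure by generators. Liu and Zheng use it too. They also argue by adjunction in the adic case \cite[3.3.1]{LZ2}, but there the right t-exactness of $f_\sharp$ is a consequence of the torsion theorem. We reverse that order. The passage to a generic point of the support of a section in \S\ref{2ss:costalk} is a familiar device in local cohomology, and we do not claim it as new.

\subsection{Costalks of adic complexes}\label{0ss:costalk}

Part (4) of the original theorem contains one more assertion \cite[3.3.2(2)]{LZ2}. It says that, for locally bounded $\sfp$, an adic complex $\sfK$ lies in $\pD{\ge n}(X,\lambda)_\ra$ if and only if it satisfies the following condition:
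\begin{itemize}
\item[$(\mathrm C_n)$] $\sfK$ is locally bounded below for the usual adic t-structure, and its adic costalks satisfy $i_{\ox}^{!\ra}u^*\sfK\in\cD^{\ge\sfp_u(x)+n}(\ox,\lambda)_\ra$ for all $u$ and $\ox$.
\end{itemize}
We cannot prove this, because it is false. Both implications fail for $\sfp=0$ and $\dZ_\ell$-coefficients, one of them on the complex affine line (\S\ref{3ss:examples}). What remains true in the $\fm$-adic setting is the following.

\begin{theorem}\label{0th:costalk}
Let $\fm$ be an ideal of a ring $\Lambda$ generated by a nonzerodivisor, and put $\Lambda_k=\Lambda/\fm^{k+1}$. Suppose that $\Lambda_0$ is $\Box$-torsion and that $\sfp$ takes finite values. Let $\sfK\in\cD(X,\Lambda_\bullet)_\ra$.
\begin{enumerate}
\item If $\sfK\in\pD{\ge n}(X,\Lambda_\bullet)_\ra$, then $(\mathrm C_{n-1})$ holds. If $(\mathrm C_n)$ holds, then $\sfK\in\pD{\ge n-1}(X,\Lambda_\bullet)_\ra$.
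\item If $X$ is locally Noetherian, then $(\mathrm C_n)$ implies $\sfK\in\pD{\ge n}(X,\Lambda_\bullet)_\ra$.
\item If the affine charts of $X$ are quasi-excellent, $\Lambda_0$ is Noetherian, and $\sfK_0$ has constructible cohomology, then $(\mathrm C_n)$ is equivalent to $\sfK\in\pD{\ge n}(X,\Lambda_\bullet)_\ra$.
\end{enumerate}
\end{theorem}

The counterexamples show that the loss of one degree in (1) is necessary in both directions. Part (3) covers the classical constructible case. Theorem \ref{0th:main} is proved in Chapters \ref{1} and \ref{2}, which do not depend on Chapter \ref{3}.

Our t-structures are indexed cohomologically. Numbered references to \cite{LZ1,LZ2}, and our remarks on their contents, concern the versions of 2017.

\section{The adic formalism}\label{1}

This chapter sets up the categories. In \S\ref{1ss:input} we list what we use about torsion coefficients. In \S\ref{1ss:adic} we compare adic complexes with the limit construction.

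\subsection{Torsion coefficients}\label{1ss:input}

A \emph{ringed diagram} $\lambda=(\Xi,\Lambda)$ consists of a partially ordered set $\Xi$ and a functor $\Lambda$ from $\Xi^{op}$ to commutative rings. It is \emph{$\Box$-torsion} if each $\Lambda(\xi)$ is killed by a product of primes in $\Box$. We use two facts from \cite{LZ1}.
\begin{itemize}
\item[(S1)] The $\infty$-category $\cD(X,\lambda)$ is stable and presentable. It is contravariant in $X$ and $\lambda$, through functors that preserve colimits. For $X$ in $\Sch$ it is the derived $\infty$-category of $\Xi^{op}$-diagrams of \'etale sheaves of $\Lambda$-modules. It takes coproducts of stacks to products, and $\cD(X,\lambda)\simeq\varprojlim_n\cD(X_n,\lambda)$ for the \v Cech nerve $X_\bullet$ of an atlas. In particular, pullback to an atlas is conservative.
\item[(S2)] Let $\lambda$ be $\Box$-torsion and $f$ locally of finite type. The functor $f_!$ extends the usual one for schemes, and commutes with base change and with pullback in $\lambda$. If $f$ is smooth of relative dimension $d$, then $f_\sharp=f_!(d)[2d]$ is left adjoint to $f^*$ \cite[6.2.2, 6.2.9]{LZ1}.
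\end{itemize}
The inductive definition of higher Artin stacks gives the following principle.
\begin{itemize}
\item[(S3)] Suppose a property of stacks holds for affine schemes, is stable under coproducts, and holds for $X$ whenever it holds for all terms of the \v Cech nerve of an atlas of $X$. Then it holds for all stacks.
\end{itemize}

We write $\sfK_\xi\in\cD(X,\Lambda(\xi))$ for the value of $\sfK$ at $\xi$. On a scheme, the left adjoint of $\sfK\mapsto\sfK_\xi$ sends $\sfM$ to the diagram with value $\sfM\Lotimes_{\Lambda(\xi)}\Lambda(\eta)$ at $\eta\le\xi$ and $0$ elsewhere. This adjoint commutes with pullbacks. Hence direct images, and therefore the functors $h^!$ for immersions $h$, are computed separately for each $\xi$.

\subsection{Adic complexes and the limit construction}\label{1ss:adic}

\begin{definition}
A complex $\sfK\in\cD(X,\lambda)$ is \emph{adic} if the transition map $\sfK_\xi\Lotimes_{\Lambda(\xi)}\Lambda(\eta)\to\sfK_\eta$ is an equivalence whenever $\eta\le\xi$. The adic complexes span a full subcategory $\cD(X,\lambda)_\ra$.
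\end{definition}

This subcategory is stable and closed under colimits. Being adic is preserved by pullback and can be tested on an atlas. The next statement is \cite[1.3.6]{LZ2}. The colimit computed below also appears at the end of the proof given there. Starting from an adjunction lets us omit the rest of that proof.

\begin{theorem}\label{1th:limit}
There is an equivalence $\cD(X,\lambda)_\ra\simeq\varprojlim_{\Xi^{op}}\cD(X,\Lambda(\xi))$, natural in $X$.
\end{theorem}

\begin{proof}
Let $\lambda_{/\xi}$ be the restriction of $\lambda$ to $\{\eta\le\xi\}$. Consider the restriction and the extension of scalars
\[
\Psi\colon\cD(X,\lambda)\to\varprojlim_{\Xi^{op}}\cD(X,\lambda_{/\xi}),\qquad
p_\xi^*\colon\cD(X,\Lambda(\xi))\to\cD(X,\lambda_{/\xi})_\ra,
\]
the second of which is natural in $\xi$. A complex is adic if and only if its restriction to every $\lambda_{/\xi}$ is. So it suffices to show that $\Psi$ and the $p_\xi^*$ are equivalences. By (S1) and (S3) we may take $X$ affine.

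The right adjoint of $p_\xi^*$ is evaluation at $\xi$. The unit is clearly an equivalence, and the counit is one by the definition of adic complexes.

Restriction to $\lambda_{/\xi}$ has a left adjoint $j_{\xi!}$, the extension by zero. Hence $\Psi$ has the left adjoint $(\sfM^\xi)_\xi\mapsto\varinjlim_\xi j_{\xi!}\sfM^\xi$, with unit given by the maps into the colimit. This is the general formula for the adjoint of a functor into a limit \cite[\S1]{HY}. Fix $\eta$. The diagram $\xi\mapsto(j_{\xi!}\sfM^\xi)_\eta$ vanishes unless $\xi\ge\eta$, and its transition maps over $\{\xi\ge\eta\}$ are equivalences. It is therefore left Kan extended from $\{\eta\}$, so each term with $\xi\ge\eta$ maps to the colimit by an equivalence. Thus the unit is an equivalence. Since $\Psi$ is conservative, it is an equivalence.
\end{proof}

\begin{corollary}\label{1co:adic}
The $\infty$-category $\cD(X,\lambda)_\ra$ is presentable. In the situation of \textup{(S2)}, the functors $f_!$ and $f_\sharp$ preserve adic complexes. In particular, base change and the adjunction between $f_\sharp$ and $f^*$ hold in the adic categories.
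\end{corollary}

\begin{proof}
Presentable $\infty$-categories are closed under limits along functors that preserve colimits \cite[5.5.3.13]{HTT}. By the preceding proof, $\sfK$ is adic if and only if its restriction to each $\lambda_{/\xi}$ lies in the essential image of $p_\xi^*$. Both $f_!$ and $f_\sharp$ commute with these restrictions and with $p_\xi^*$, by (S2). The last assertion follows by restricting (S2) to full subcategories.
\end{proof}

\section{Perverse t-structures}\label{2}

This chapter contains the proof of Theorem \ref{0th:main}. We define the t-structures in \S\ref{2ss:evaluation}, show that they are local in \S\ref{2ss:count}, and describe them by costalks in \S\ref{2ss:costalk}.

\subsection{Perversity evaluations}\label{2ss:evaluation}

\begin{definition}[{\cite[\S1]{Gab}, \cite[3.1.11]{LZ2}}]
A function $p\colon|U|\to\dZ\cup\{+\infty\}$ on a scheme is a \emph{weak perversity function} if every set $\{p\ge n\}$ is ind-constructible, that is, open in the constructible topology.

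A \emph{smooth evaluation} $\sfp$ on a stack $X$ gives a function $\sfp_u\colon|U|\to\dZ\cup\{+\infty\}$ for each chart $u\colon U\to X$, subject to the following condition. If $V\to U$ is a smooth morphism from a chart $v$ to a chart $u$, and $y\in V$ has image $x$, then
\begin{equation}\label{2eq:eval}
\sfp_u(x)\le\sfp_v(y)\le\sfp_u(x)+2\codim(y,V_x).
\end{equation}
It is a \emph{perversity smooth evaluation} if every $\sfp_u$ is a weak perversity function.
\end{definition}

For $f\colon Y\to X$ smooth, charts of $Y$ are charts of $X$. This defines $f^*\sfp$, which we also denote by $\sfp$.

For $U$ in $\Sch$ and any function $p$ on it, let $\pD[p]{\le0}(U,\lambda)$ consist of the $\sfK$ with $i_{\ox}^*\sfK\in\cD^{\le p(x)}(\ox,\lambda)$ for all $\ox$. For a stack $X$ with a smooth evaluation $\sfp$, let $\pD{\le0}(X,\lambda)$ consist of the $\sfK$ with $u^*\sfK\in\pD[\sfp_u]{\le0}(U,\lambda)$ for all charts $u$. Smooth pullbacks preserve this condition by definition.

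\begin{lem}\label{2le:atlas}
It suffices to check the condition on one atlas $u\colon U\to X$. In particular, for $X$ in $\Sch$ the two definitions agree, with $p=\sfp_{\mathrm{id}}$.
\end{lem}

\begin{proof}
Let $v\colon V\to X$ be a chart and $y\in V$. Choose an atlas $W$ of $V\times_XU$ and a generic point $z$ of the fiber $W_y$. Let $x\in U$ be the image of $z$, and write $w$ for the chart $W\to X$. By \eqref{2eq:eval}, $\sfp_v(y)=\sfp_w(z)\ge\sfp_u(x)$. The stalks of $\sfK$ at $x$, $y$ and $z$ are isomorphic, so the bound at $x$ implies the bound at $y$.
\end{proof}

From now on the subscript $?$ is either empty or $\ra$, and we put
\[
\pD{\le0}(X,\lambda)_?=\pD{\le0}(X,\lambda)\cap\cD(X,\lambda)_?.
\]
By the lemma, this is the inverse image of $\prod_{x\in U,\,\xi\in\Xi}\cD^{\le\sfp_u(x)}(\Lambda(\xi))$ under an exact functor that preserves colimits. So it is presentable, and closed under colimits and extensions. Any such subcategory of a presentable stable $\infty$-category is the connective half of a t-structure \cite[1.4.4.11]{HA}.

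\begin{definition}\label{2de:t}
We call this the \emph{perverse t-structure} on $\cD(X,\lambda)_?$. Thus $\pD{\ge0}(X,\lambda)_?$ is the right orthogonal of $\pD{<0}(X,\lambda)_?$ in $\cD(X,\lambda)_?$. The case $\sfp=0$ is the \emph{usual} t-structure.
\end{definition}

The same construction applies to a scheme in $\Sch$ with an arbitrary function $p$ and an arbitrary ringed diagram.

\subsection{The dimension count}\label{2ss:count}

In this section $\lambda$ is $\Box$-torsion and $\sfp$ is any smooth evaluation.

We need one fact about a separated scheme $Z$ of finite type over a separably closed field. If $F$ is a torsion sheaf on $Z$ whose stalk vanishes at every $z$ with $\dim\overline{\{z\}}>e$, then
\begin{equation}\label{2eq:vanish}
\rH^i_c(Z,F)=0\quad\text{for }i>2e.
\end{equation}
Indeed, $F$ is the filtered union of its constructible subsheaves, and each of these is supported on a closed subset of dimension at most $e$. The functor $\rH^i_c$ commutes with filtered colimits and vanishes above twice the dimension \cite[IX 2.9, XVII 5.2.8]{SGA4}.

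\begin{proposition}\label{2pr:key}
If $f\colon Y\to X$ is smooth, then $f_\sharp$ carries $\pD{\le0}(Y,\lambda)$ into $\pD{\le0}(X,\lambda)$.
\end{proposition}

\begin{proof}
By base change to the components of an atlas, we may assume $X$ affine. Put $p=\sfp_{\mathrm{id}}$ and let $\sfL\in\pD{\le0}(Y,\lambda)$. The assertion says that $\Map(\sfL,f^*\sfK)$ is contractible for every $\sfK\in\pD{>0}(X,\lambda)$. By (S1), this space is the limit of the corresponding spaces over the \v Cech nerve of an atlas of $Y$. For a coproduct it is the product of those over the summands. So by (S3) we may assume that $Y$ is affine, of pure relative dimension $d$.

Fix $\xi$ and a point $x\in X$ with $p(x)$ finite, and let $Z=Y_{\ox}$ be the fiber over a separable closure of $k(x)$. By (S2),
\[
i_{\ox}^*(f_\sharp\sfL)_\xi\simeq\RG_c(Z,\sfL_\xi)(d)[2d].
\]
Suppose $\rH^n\sfL_\xi$ has a nonzero stalk at a point $z\in Z$, with image $y\in Y_x$. Then \eqref{2eq:eval} gives
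\[
n\le\sfp_f(y)\le p(x)+2\codim(y,Y_x)=p(x)+2d-2\dim\overline{\{z\}}.
\]
By \eqref{2eq:vanish}, $\rH^i_c(Z,\rH^n\sfL_\xi)=0$ for $i+n>p(x)+2d$. The hypercohomology spectral sequence converges because $\RG_c$ has finite cohomological dimension. Hence $\RG_c(Z,\sfL_\xi)$ lies in degrees at most $p(x)+2d$, and the stalk of $f_\sharp\sfL$ lies in degrees at most $p(x)$.
\end{proof}

\begin{corollary}\label{2co:exact}
If $f\colon Y\to X$ is smooth, then $f^*\colon\cD(X,\lambda)_?\to\cD(Y,\lambda)_?$ is t-exact. If $u$ is an atlas, then $\sfK$ lies in $\pD{\le0}(X,\lambda)_?$ (resp.\ $\pD{\ge0}(X,\lambda)_?$) if and only if $u^*\sfK$ lies in $\pD[\sfp_u]{\le0}(U,\lambda)_?$ (resp.\ $\pD[\sfp_u]{\ge0}(U,\lambda)_?$).
\end{corollary}

\begin{proof}
Both $f^*$ and its left adjoint $f_\sharp$ preserve $\pD{\le0}$ and adic complexes, by Proposition \ref{2pr:key} and Corollary \ref{1co:adic}. Hence $f^*$ preserves both halves of the t-structure. The functor $u^*$ is t-exact and conservative, so it detects the vanishing of each truncation.
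\end{proof}

\subsection{Description by costalks}\label{2ss:costalk}

It remains to identify the coconnective half on an affine scheme. The following proposition says that the t-structure of Definition \ref{2de:t} is given by Gabber's conditions. In particular, those conditions define a t-structure, which is the existence theorem of \cite{Gab}. We set $\cD^{\ge+\infty}=0$.

\begin{proposition}\label{2pr:gabber}
Let $X=\Spec A$, let $p$ be a weak perversity function on $X$, and let $\lambda$ be any ringed diagram. Then $\sfK\in\pD[p]{\ge0}(X,\lambda)$ if and only if
\begin{equation}\label{2eq:costalk}
\sfK\in\cD^+(X,\lambda)\quad\text{and}\quad i_{\ox}^!\sfK\in\cD^{\ge p(x)}(\ox,\lambda)\text{ for all }\ox.
\end{equation}
\end{proposition}

\begin{proof}
Let $\sfK\in\pD[p]{\ge0}(X,\lambda)$. If $h\colon Z\to X$ is an immersion with $p\ge n$ on $Z$, then $h_!$ carries $\cD^{<n}$ into $\pD[p]{<0}$. Therefore
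\begin{equation}\label{2eq:test}
h^!\sfK\in\cD^{\ge n}(Z,\lambda).
\end{equation}
The constructible topology on $X$ is compact, so $p$ is bounded below. Taking $Z=X$ shows that $\sfK$ is bounded below.

Now fix a point $x$, with prime ideal $\fp$, and an integer $n\le p(x)$. The sets $D(g)\cap V(J)$, with $g\notin\fp$ and $J\subseteq\fp$ finitely generated, form a basis of neighborhoods of $x$ in the constructible topology. So there is a $g$ such that $p\ge n$ on $D(g)\cap V(J)$ for all sufficiently large such $J$. Let $S=X_{(\ox)}$, and let $S_J\subseteq S$ be the inverse image of $V(J)$. As $X\setminus V(J)$ is quasi-compact, the stalk of \eqref{2eq:test} at $\ox$ is $\RG_{S_J}(S,\sfK)$ \cite[VIII 5.2]{SGA4}, which thus lies in $\cD^{\ge n}$. The intersection of the $S_J$ is the closed point of $S$. The constant sheaf on that point is therefore the filtered colimit of the constant sheaves on the $S_J$. Mapping into $\sfK$, we get
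\[
i_{\ox}^!\sfK\simeq\mathrm R\varprojlim_J\RG_{S_J}(S,\sfK)\in\cD^{\ge n}.
\]
This proves \eqref{2eq:costalk}.

Conversely, suppose $\sfK$ satisfies \eqref{2eq:costalk}, and put $\sfL={}^p\tau^{<0}\sfK$. By the fiber sequence $({}^p\tau^{\ge0}\sfK)[-1]\to\sfL\to\sfK$ and the first half of the proof, $\sfL$ satisfies \eqref{2eq:costalk} too. Suppose $\sfL_\xi\ne0$ for some $\xi$, and let $F=\rH^m\sfL_\xi$ be its lowest nonzero cohomology sheaf. Take a nonzero section of $F$ over an \'etale $X$-scheme, and a generic point of its support, with image $x\in X$. The section restricts to a nonzero section over $X_{(\ox)}$ supported at the closed point. Hence
\[
\rH^m(i_{\ox}^!\sfL_\xi)=\rH^0_{\ox}(X_{(\ox)},F)\ne0,
\]
which forces $m\ge p(x)$. But $F_{\ox}\ne0$ and $\sfL\in\pD[p]{<0}$ force $m<p(x)$. Thus $\sfL=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{0th:main}]
Take the t-structures of Definition \ref{2de:t}. Corollary \ref{2co:exact} gives (2) and (3), and shows that both halves can be tested on affine charts. The first assertion of (4) holds by definition, and the second then follows from Proposition \ref{2pr:gabber}. On a scheme in $\Sch$, testing on affine open subsets shows in the same way that our t-structure is Gabber's. With Corollary \ref{2co:exact}, this gives the existence in (1). Uniqueness is clear, since (1) prescribes both halves.
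\end{proof}

\begin{remark}
The ind-constructibility of the sets $\{\sfp_u\ge n\}$ was used only in Proposition \ref{2pr:gabber}. The t-structures exist, and are local for the smooth topology, for every smooth evaluation.
\end{remark}

\section{Costalks in the $\fm$-adic formalism}\label{3}

This chapter deals with condition $(\mathrm C_n)$. After a lemma in \S\ref{3ss:madic}, we give the counterexamples in \S\ref{3ss:examples} and prove Theorem \ref{0th:costalk} in \S\ref{3ss:repair}.

\subsection{Reduction modulo $\fm$}\label{3ss:madic}

Let $\fm=(t)$ with $t$ a nonzerodivisor. On a scheme $X$ in $\Sch$ there is an adjoint pair
\[
\pi^*\colon\cD(X,\Lambda)\rightleftarrows\cD(X,\Lambda_\bullet)\colon\pi_*,
\]
where $(\pi^*C)_k=C\Lotimes_\Lambda\Lambda_k$ is the cone of $t^{k+1}$ on $C$, and $\pi_*\sfK=\mathrm R\varprojlim_k\sfK_k$. The functor $\pi^*$ takes values in adic complexes. If $\sfK$ is adic, then each $\sfK_k$ is an iterated extension of copies of $\sfK_0$. Parts (1) and (2) below are of a standard kind; compare \cite[\S2.1]{LZ2} and the $\fm$-adic formalism in the amalgamated version of \cite{LZ1}.

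\begin{lem}\label{3le:madic}
Let $\sfK\in\cD(X,\Lambda_\bullet)_\ra$.
\begin{enumerate}
\item The counit $\pi^*\pi_*\sfK\to\sfK$ is an equivalence.
\item Direct images, and $h^!$ for immersions $h$, commute with $\pi^*$ and preserve adic complexes. In particular, $i_{\ox}^{!\ra}\sfK=i_{\ox}^!\sfK$.
\item If $X$ is affine and $p$ is a weak perversity function, then
\[
\sfK_0\in\pD[p]{\ge0}\ \Longrightarrow\ \sfK\in\pD[p]{\ge0}(X,\Lambda_\bullet)_\ra\ \Longrightarrow\ \sfK_0\in\pD[p]{\ge-1}.
\]
\item If $X$ is a geometric point, then $\sfK\in\cD^{\ge0}(X,\Lambda_\bullet)_\ra$ if and only if $\pi_*\sfK\in\cD^{\ge0}(\Lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both sides are adic, so it suffices to look at $k=0$. Put $T_k=\mathrm{Tor}_1^\Lambda(\Lambda_k,\Lambda_0)=\fm^k/\fm^{k+1}$. There is a fiber sequence of towers
\[
\sfK_k\Lotimes_{\Lambda_k}T_k[1]\to\sfK_k\Lotimes_\Lambda\Lambda_0\to\sfK_0.
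\]
The transition maps of $T_\bullet$ vanish, so the first tower has limit zero. The second has limit $(\pi^*\pi_*\sfK)_0$, since limits commute with the cone of $t$.

(2) These functors are computed termwise and commute with the cone of $t^{k+1}$. Now apply (1).

(3) If $\sfK_0\in\pD[p]{\ge0}$, then the $\sfK_k$ satisfy \eqref{2eq:costalk} with a common lower bound. So $\sfK$ is right orthogonal to all of $\pD[p]{<0}(X,\Lambda_\bullet)$. If $\sfK\in\pD[p]{\ge0}(X,\Lambda_\bullet)_\ra$, then $\pi_*\sfK\in\pD[p]{\ge0}(X,\Lambda)$ by adjunction, because $\pi^*$ preserves $\pD[p]{<0}$. By (1), $\sfK_0$ is the cone of $t$ on $\pi_*\sfK$. Finally, condition \eqref{2eq:costalk} does not depend on the coefficient ring.

(4) We have just seen one implication. For the other, let $\sfL\in\cD^{<0}(X,\Lambda_\bullet)_\ra$. The tower $\rH^{-1}\sfL_k$ has surjective transition maps, so $\pi_*\sfL\in\cD^{<0}$. By (1), $\Hom(\sfL,\sfK)=\Hom(\pi_*\sfL,\pi_*\sfK)=0$.
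\end{proof}

\subsection{Counterexamples}\label{3ss:examples}

In this section $\Lambda=\dZ_\ell$, $t=\ell$ and $\sfp=0$.

\begin{example}[Condition $(\mathrm C_0)$ is not necessary]\label{3ex:line}
Let $X$ be the affine line over $\dC$, and let $g\colon T=\coprod_{m\ge1}\Spec\dC\to X$ send the $m$-th point to $m\in\dC$. Let $G$ be the sheaf on $T$ with value $\dZ/\ell^m$ at the $m$-th point. Its derived direct image is a sheaf $F=g_*G$. Put $\sfK=\pi^*F\simeq g_*\pi^*G$.

By Lemma \ref{3le:madic}(4), $\pi^*G\in\cD^{\ge0}(T,\Lambda_\bullet)_\ra$. Since $g^*$ preserves $\cD^{<0}$ and adic complexes, adjunction gives $\sfK\in\cD^{\ge0}(X,\Lambda_\bullet)_\ra$.

At a geometric generic point $\overline\eta$, the costalk is the stalk, and
\[
\rH^{-1}(\pi_*i_{\overline\eta}^*\sfK)=\varprojlim_kF_{\overline\eta}[\ell^{k+1}]
\]
is the Tate module of $F_{\overline\eta}$. For $k\ge1$, let $s_k$ be the global section of $F$ with component $\ell^{m-k}$ for $m\ge k$ and $0$ for $m<k$. In $F_{\overline\eta}$ we have $\ell s_1=0$ and $\ell s_{k+1}=s_k$. Moreover $s_1\ne0$ there, because every nonempty \'etale $X$-scheme has points over all but finitely many $m$. So the Tate module is nonzero, and $(\mathrm C_0)$ fails by Lemma \ref{3le:madic}(4).
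\end{example}

The same example shows that pullback along $\overline\eta\to X$ is not t-exact for the usual adic t-structures, contrary to \cite[2.2.5]{LZ2}. The proof of \cite[3.3.2(2)]{LZ2} commutes $\mathcal Hom(\sfL,-)$ with pullback to a strict localization, which is not valid for nonconstructible $\sfL$.

\begin{example}[Condition $(\mathrm C_1)$ is not sufficient]
Let $R\supseteq\dQ$ be a valuation ring with algebraically closed fraction field, whose nonzero primes form a chain $\fp_0\supsetneq\fp_1\supsetneq\cdots$ with intersection zero. For instance, take the value group $\bigoplus_{m\ge0}\dQ$, ordered by the sign of the last nonzero coordinate. The nonempty open subsets of $X=\Spec R$ are the $U_m=\Spec R_{\fp_m}$. Each is strictly local, with punctured spectrum $U_{m+1}$.

Let $F$ be the \'etale sheaf coming from the Zariski sheaf with $F(U_m)=\dZ_\ell$ and restriction maps $\ell\colon F(U_m)\to F(U_{m+1})$. Then $\sfK=\pi^*F$ is a nonzero bounded object of $\cD^{\le0}(X,\Lambda_\bullet)_\ra$, so it is not in $\cD^{\ge1}(X,\Lambda_\bullet)_\ra$. Its costalk at the generic point is $\pi^*\dQ_\ell=0$. Its costalk at $\fp_m$ is $\pi^*(\dZ/\ell)[-1]$, which lies in $\cD^{\ge1}_\ra$ by Lemma \ref{3le:madic}(4). Thus $(\mathrm C_1)$ holds.
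\end{example}

\subsection{The corrected criterion}\label{3ss:repair}

\begin{proof}[Proof of Theorem \ref{0th:costalk}]
By Corollary \ref{2co:exact} we may work on an affine scheme $X$ with a weak perversity function $p$, and take $n=0$. By Lemma \ref{3le:madic}(3) for the zero perversity, $\sfK$ is bounded below in the adic sense if and only if $\sfK_0$ is bounded below.

(1) We use Proposition \ref{2pr:gabber} for $\sfK_0$, and Lemma \ref{3le:madic}(3) both on $X$ and on its geometric points. If $\sfK\in\pD[p]{\ge0}_\ra$, then $\sfK_0\in\pD[p]{\ge-1}$. So $i_{\ox}^!\sfK_0\in\cD^{\ge p(x)-1}$, and $(\mathrm C_{-1})$ follows. If $(\mathrm C_0)$ holds, then $i_{\ox}^!\sfK_0\in\cD^{\ge p(x)-1}$. So $\sfK_0\in\pD[p]{\ge-1}$, and $\sfK\in\pD[p]{\ge-1}_\ra$.

(2) Suppose $\sfK$ satisfies $(\mathrm C_0)$, and put $\sfL={}^p\tau_\ra^{<0}\sfK$. By (1), $({}^p\tau_\ra^{\ge0}\sfK)[-1]$ satisfies $(\mathrm C_0)$, and hence so does $\sfL$. If $\sfL\ne0$, choose $x$ of least height with $i_{\ox}^*\sfL\ne0$. Then $\sfL$ vanishes on the punctured strict localization at $\ox$. So $i_{\ox}^*\sfL\simeq i_{\ox}^!\sfL$ lies in $\cD_\ra^{<p(x)}\cap\cD_\ra^{\ge p(x)}=0$, a contradiction.

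(3) Let $\sfK\in\pD[p]{\ge0}_\ra$. In view of (1) and (2), it remains to bound the costalk at a point $x$. Choose a regular dense open subscheme $Z$ of $\overline{\{x\}}$ on which $p\ge p(x)$, with immersion $h\colon Z\to X$. By adjunction, as for \eqref{2eq:test}, the complex $\sfM=h^!\sfK[p(x)]$ lies in $\cD^{\ge0}(Z,\Lambda_\bullet)_\ra$. Its stalk at $\ox$ is $i_{\ox}^!\sfK[p(x)]$. By Lemma \ref{3le:madic}(3), every $\sfM_k$ lies in $\cD^{\ge-1}$. Put $C=\pi_*i_{\ox}^*\sfM\in\cD^{\ge-1}(\Lambda)$. By Lemma \ref{3le:madic}(4), we must show that
\[
V=\rH^{-1}C=\varprojlim_k(H_k)_{\ox},\qquad\text{where }H_k=\rH^{-1}\sfM_k,
\]
is zero.

By Gabber's finiteness theorem, $h^!$ preserves bounded below constructible complexes of $\Lambda_0$-modules on a quasi-excellent $\Box$-coprime scheme (\cite[XIII 1.1.1]{ILO}, \cite[6.4.5]{LZ1}). After shrinking $Z$, we may therefore assume that $H_0$ and $\rH^0\sfM_0$ are locally constant of finite type. By the exact sequences
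\[
0\to H_0\to H_k\to H_{k-1}\to\rH^0\sfM_0,
\]
so is every $H_k$. Since $Z$ is normal and connected, the $H_k$ correspond to representations of $\pi_1(Z,\ox)$.

The cone of $t^{k+1}$ on $C$ is $i_{\ox}^*\sfM_k\in\cD^{\ge-1}$. Hence $V$ has no $t$-torsion, and its image in $(H_k)_{\ox}$ is $V/t^{k+1}V$. These images are stable under $\pi_1(Z,\ox)$, so they define a subsystem $V_\bullet\subseteq H_\bullet$ of locally constant sheaves. All stalks of $V_\bullet$ are isomorphic to $\pi^*V$, so $V_\bullet$ is adic. Then $V_\bullet[1]\in\cD^{<0}(Z,\Lambda_\bullet)_\ra$, and the composite
\[
V_\bullet[1]\to H_\bullet[1]=\tau^{\le-1}\sfM\to\sfM
\]
must vanish. As it is injective on $\rH^{-1}$, we get $V_\bullet=0$. Thus $V$ has zero image in every $(H_k)_{\ox}$, and $V=0$.
\end{proof}

\end{document}
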